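\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,natbib,hyperref}
\usepackage[small]{titlesec}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}[1]{\EE\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}

\title{\bf\Large Background Risk and Expected Utility in the Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every preference that respects stochastic dominance is locally an expected utility preference, at almost every background risk with a continuous positive density. No continuity, smoothness or risk aversion is assumed of the preference, and outcomes may be multidimensional. One utility function governs (i) small changes in probabilities, (ii) small stakes, whether or not they are correlated with the background risk, and (iii) under heavy tails, all small independent gambles, including large prizes won with small probability. We also prove a calibration theorem, with a sharp constant, that needs neither heavy tails nor differentiability.
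\end{abstract}

\section{Introduction}

Experiments have produced a long list of departures from expected utility. Subjects turn down small favorable bets, overweight rare gains and losses, and reverse their choices when all probabilities are scaled down \citep{allais,kt}. The theories built to explain these findings usually keep one principle: a stochastically dominant lottery is preferred. They are also usually applied to one gamble at a time, although every gamble is added to existing risks to income, health and savings. In this paper we ask how much of a theory's disagreement with expected utility survives when these background risks are counted. Over small gambles, the answer is that none of it does, outside a negligible set of background risks.

Our starting point is the work of \cite{mpst}. They show that a small favorable gamble is dominant if it is independent of the background risk and that risk has a left tail at least as thick as an exponential, or if liability is limited. An argument based on dominance alone cannot go much further. Under Normal wealth with unlimited liability, no gamble that risks a loss is ever dominant. Even under heavy tails, dominance does not determine the value of a lottery ticket, of insurance, or of a bet correlated with wealth.

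Our main result, Theorem~\ref{thm:main}, shows that respect for dominance nevertheless determines the form of all these valuations. Take any preference that respects dominance and any background risk with a continuous positive density, and perturb the background risk at random, as slightly as one likes. With probability one there is a utility function whose expectation gives the value of small changes to the resulting distribution. Thus the local expected utility property, which \cite{machina} obtained by assuming that preferences are smooth, holds almost everywhere without that assumption. Small-stakes risk aversion disappears, however thin the tails. Under heavy tails, risk premia obey the Arrow--Pratt formula and the value of a rare prize is linear in its probability.

How small a gamble must be in Theorem~\ref{thm:main} depends on the preference. Two further results remove this dependence. Theorem~\ref{thm:average} shows that average valuations, across people with different heavy-tailed background risks, are close to expected utility below a threshold common to all preferences. Theorem~\ref{thm:calibration} gives explicit numbers for background risks with Gaussian tails.

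To illustrate, suppose wealth is exposed to a loss $L_\tau\ge0$ with $\PP[L_\tau>y]=\ee^{-y^2/2\tau}$, for which the decision maker is exactly compensated. Suppose that she rejects a fifty-fifty gamble to win \$11 or lose \$10 at half of the risk levels $\tau$ up to $\bar\tau=25{,}000^2$. Then, whatever her preference, she must refuse \$1.4 million to bear the loss $L_{\bar\tau}$, whose mean is about \$31{,}000. Table~\ref{tab:main} gives more examples.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|rrrl}
\toprule
Gain/Loss & $\sqrt{\bar\tau}$ & Mean of $L_{\bar\tau}$ & Compensation $c$ & $\PP[L_{\bar\tau}>c]$\\
\midrule
\$11/\$10 & \$5{,}000 & \$6{,}267 & $\ge\$56{,}688$ & $<10^{-27}$\\
\$11/\$10 & \$25{,}000 & \$31{,}333 & $\ge\$1{,}417{,}233$ & $<10^{-697}$\\
\$55/\$50 & \$25{,}000 & \$31{,}333 & $\ge\$283{,}444$ & $<10^{-27}$\\
\$110/\$100 & \$100{,}000 & \$125{,}331 & $\ge\$2{,}267{,}568$ & $<10^{-111}$\\
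\$550/\$500 & \$250{,}000 & \$313{,}329 & $\ge\$2{,}834{,}442$ & $<10^{-27}$\\
\bottomrule
\end{tabular}
\caption{The compensation demanded for bearing $L_{\bar\tau}$ by any monotone decision maker who rejects the fifty-fifty gamble at half of the risk levels in $[0,\bar\tau]$. The bounds follow from Theorem~\ref{thm:calibration}.}
\label{tab:main}
\end{table}

Together, these results extend the case for narrow framing from one anomaly to the whole class of small-gamble anomalies. A theory that respects dominance and integrates gambles with background risk can depart from expected utility in the large. It cannot do so robustly in the small.

\paragraph{Related Literature.}
\cite{rabin} shows that expected utility cannot reconcile small-stakes risk aversion with reasonable choices over large stakes. First-order risk aversion \citep{ss90} avoids this problem for isolated gambles, but \cite{bht} show that background risk restores it for a class of recursive preferences. \cite{safra08} obtain calibration results for risk-averse, G\^ateaux differentiable preferences, and \cite{safra09} for preferences satisfying betweenness. Theorem~\ref{thm:calibration} needs none of these properties, and only requires rejection at some fraction of risk levels. The idea of chaining rejections goes back to \cite{samuelson}.

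\cite{tarsney} and \cite{pst} discovered that independent noise can create stochastic dominance, and \cite{mpst} quantify how much noise is needed. They also show that under two heavy tails, a large enough background risk ranks two given gambles by their means. Their conclusions hold at every sufficiently heavy-tailed background risk. Theorem~\ref{thm:main} holds at almost every background risk, and in exchange it covers thin tails, correlated gambles, and rare outcomes as large as the background risk itself.

The local utility analysis of \cite{machina} has been extended to G\^ateaux differentiable preferences by \cite{cks} and to concave Lipschitz preferences by \cite{ck}; see also \cite{cmm}. To our knowledge, the existence of local utilities has not previously been derived from monotonicity alone.

Mathematically, we rely on the theorem of \cite{cc} that monotone functions of several variables are differentiable almost everywhere. \cite{bbl} extend it to Banach spaces ordered by a cone with nonempty interior, and the first half of our Lemma~\ref{lem:derivative} is a version of their result. \cite{ds} proves a Rademacher theorem for Lipschitz functions of probability measures on a closed manifold. Our contribution is to find coordinates in which stochastic dominance provides such a cone, and in which gambles, which are not functions of the background risk, become directions of differentiation. For the latter we use the flow method of \cite{moser}. Theorem~\ref{thm:average} is in the spirit of smoothing by aggregation in demand theory \citep{trockel}.

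\section{Model}\label{sec:model}

Outcomes are vectors in $\RR^d$, ordered coordinatewise. The case $d=1$ is money, and further coordinates may represent health, goods, or the payoffs of others. We write $\one=(1,\dots,1)$, and ``increasing'' means weakly increasing. A \emph{gamble} is a bounded random vector $X$. A decision maker with background risk $W$ obtains $W+X$ if she takes the gamble and $W$ otherwise.

We fix a reference background risk $Z$ with a continuous, strictly positive density $f$ on $\RR^d$. We call $Z$ \emph{heavy-tailed} if $f$ is continuously differentiable and $|\nabla f|/f$ is bounded, as for the Logistic and Student distributions. We assume this only where stated.

\paragraph{Monotone Preferences.}
Let $\rho(z)=\sqrt{1+|z|^2}$. A \emph{lottery} is a random vector $Y$ that can be coupled with $Z$ so that $|Y|\le K\rho(Z)$ for some constant $K$. We say that $Y$ \emph{dominates} $Y'$ if the two can be coupled so that $Y\ge Y'$ almost surely. This is first-order stochastic dominance.

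A \emph{monotone preference} is a real-valued function $V$ on lotteries such that $V(Y)\ge V(Y')$ whenever $Y$ dominates $Y'$. In particular, $V(Y)$ depends only on the distribution of $Y$. Nothing else is assumed, not even measurability. Corollary~\ref{cor:ordinal} treats preference relations directly.

\paragraph{Almost Every Background Risk.}
Since there is no Lebesgue measure on distributions, we define genericity by random perturbation. For $h\colon\RR^d\to\RR^d$, let $\|h\|=\sup_z\max_k|h_k(z)|/\rho(z)$. With $\bar\rho=\rho\one$, we have $\|h\|\le\eta$ if and only if $-\eta\bar\rho\le h\le\eta\bar\rho$.

Let $\phi_1,\phi_2,\dots\colon\RR^d\to\RR^d$ be twice continuously differentiable, with
\begin{equation}\label{eq:small}
\sum_i\Big(|\phi_i(0)|+\sup_z|D\phi_i(z)|+\sup_z|D^2\phi_i(z)|\Big)<1,
\end{equation}
where derivatives are measured in operator norm. We require their linear span $\mathcal S$ to contain $\bar\rho$, and its closure $\overline{\mathcal S}$ under $\|\cdot\|$ to contain every continuous function with compact support. For instance, $\phi_1$ can be a small multiple of $\bar\rho$, and the rest small multiples of a dense sequence of smooth bumps. Let $\theta_1,\theta_2,\dots$ be independent, each with a density on $[-1,1]$, and set
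\[
T_\theta(z)=z+\sum_i\theta_i\phi_i(z),\qquad W_\theta=T_\theta(Z).
\]
A statement holds at \emph{almost every background risk} if, for every such choice of the $\phi_i$ and of the densities, it holds at $W_\theta$ for almost every $\theta$.

By \eqref{eq:small}, $T_\theta$ is the identity plus a contraction, and hence a diffeomorphism. So $W_\theta$ has a continuous positive density, given by $g_\theta(T_\theta(z))=f(z)/\det DT_\theta(z)$. If $Z$ is heavy-tailed, this formula gives
\begin{equation}\label{eq:kappa}
|\nabla g_\theta|\le\kappa\, g_\theta
\end{equation}
for a constant $\kappa$ that does not depend on $\theta$.

The perturbation can be arbitrarily small, and it does not create heavy tails. If $Z$ is Normal, every $W_\theta$ has all exponential moments. Then any monetary gamble that risks a loss is rejected by some CARA decision maker, and so is not dominant.

\section{Main Results}

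We first need a measure of how small a gamble is, and a notion of marginal utility that allows for non-smooth utility functions.

\paragraph{Size of a Gamble.} Let
\[
\delta(X)=\big|\E{X}\big|+\E{|X|^2}.
\]
There are two familiar ways to make this small. The scaled gamble $tX$ has size $O(t)$, and $O(t^2)$ if its mean is zero. The \emph{rare} gamble $X_p$, which pays $X$ with probability $p$ and zero otherwise, has size $p\,\delta(X)$.

\paragraph{Marginal Utility.} The gradient $\dd u$ of an increasing function $u\colon\RR^d\to\RR$ is a vector of nonnegative measures. Given a background risk $W$ with density $g$, we write $\nu=g\,\dd u$ and $\lambda=\nu(\RR^d)$. When $u$ is smooth, $\int m\cdot\dd\nu=\E{\nabla u(W)\cdot m(W)}$, and $\lambda=\E{\nabla u(W)}$ is expected marginal utility.

\begin{theorem}\label{thm:main}
Let $V$ be a monotone preference. At almost every background risk $W$, with density $g$, there is an increasing $u\colon\RR^d\to\RR$ with finite $\lambda$ such that the following hold.
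\begin{enumerate}
\item[(i)] \emph{Small changes in probabilities.} Let $\sigma$ be continuous with compact support and $\int\sigma=0$, and let $Y_p$ have density $g+p\sigma$. As $p\downarrow0$,
\[
V(Y_p)-V(W)=p\int u(y)\sigma(y)\,\dd y+o(p).
\]
\item[(ii)] \emph{Small stakes.} Let $X$ be a gamble whose distribution conditional on $W=w$ is weakly continuous in $w$, with mean $m(w)$. As $t\downarrow0$,
\[
V(W+tX)-V(W)=t\int m\cdot\dd\nu+o(t).
\]
If $X$ is independent of $W$, the right-hand side is $t\,\lambda\cdot\E{X}+o(t)$.
\item[(iii)] \emph{All small independent gambles.} Suppose $Z$ is heavy-tailed. Then $v(x)=\E{u(W+x)-u(W)}$ is finite and twice continuously differentiable, with $\nabla v(0)=\lambda$. For every $M$,
\[
V(W+X)-V(W)=\E{v(X)}+o(\delta(X))
\]
as $\delta(X)\to0$, uniformly over gambles $X$ independent of $W$ with $|X|\le M$.
\end{enumerate}
\end{theorem}

In each part, the leading term is the one an expected utility maximizer would compute. The same $u$ appears throughout, and the exceptional set does not depend on the gamble. For money, the theorem has the following implications.

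\begin{corollary}\label{cor:anomalies}
Let $d=1$, let $W$ be a background risk at which Theorem~\ref{thm:main} holds with $\lambda>0$, and let $X$ and $X'$ be gambles independent of $W$.
\begin{enumerate}
\item[(a)] If $\E{X}>0$, then $tX$ is strictly accepted for all small $t>0$.
\end{enumerate}
If $Z$ is heavy-tailed, then in addition:
\begin{enumerate}
\item[(b)] If $\E{X}=0$, a payment that exactly compensates for $tX$ equals $\frac12At^2\,\mathrm{Var}[X]+o(t^2)$, where $A=-v''(0)/v'(0)$.
\item[(c)] A price at which the decision maker is indifferent to buying $X_p$ equals $p\,\E{v(X)}/\lambda+o(p)$. If $\E{v(X)}>\E{v(X')}$, she strictly prefers $X_p$ to $X'_p$ for all small $p$.
\end{enumerate}
\end{corollary}

Part (a) rules out small-stakes risk aversion with no condition on tails. Part (b) says that every monotone preference has an Arrow--Pratt coefficient. Part (c) rules out nonlinear weighting of small probabilities, and common-ratio reversals among rare gambles.

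The condition $\lambda>0$ says that money has positive marginal utility. It can fail for an artificial reason, since $V$ may be composed with a strictly increasing function whose derivative vanishes almost everywhere. The next corollary avoids the issue by measuring value in money.

\begin{corollary}\label{cor:ordinal}
Let $\succeq$ be a complete and transitive relation on lotteries that respects dominance, with $Y+c\one\succ Y$ for all $c>0$. Fix a lottery $B$, and suppose that for every $Y$ there is a number $c(Y)$ with $Y+c(Y)\one\sim B$. Then $V=-c$ is a monotone preference, and Theorem~\ref{thm:main} holds for it with $\lambda\cdot\one=1$. Moreover, $V(W+X)-V(W)$ is the willingness to pay for $X$, in units of $\one$, at the compensated background risk $W+c(W)\one$.
\end{corollary}

In other words, every indifference class looks like one of expected utility at almost all of its points.

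\paragraph{A Threshold Common to All Preferences.}
Now interpret $\theta$ as varying across a population, and let
\[
\overline V(X)=\EE_\theta\big[V(W_\theta+X)-V(W_\theta)\big]
\]
be the average value of an independent gamble $X$.

\begin{theorem}\label{thm:average}
Suppose $Z$ is heavy-tailed and the density of each $\theta_i$ is continuously differentiable on $\RR$. For every monotone preference $V$ with values in $[0,1]$ there is an increasing function $v$ with the following property. For all $M,\eta>0$ there is a $\delta_0>0$, which does not depend on $V$, such that
\[
\big|\overline V(X)-\E{v(X)}\big|\le\eta\,\delta(X)
\qquad\text{whenever } |X|\le M \text{ and } \delta(X)\le\delta_0 .
\]
\end{theorem}

An average of monotone preferences is monotone. So the theorem also covers populations with different preferences, if these are distributed independently of $\theta$. The bound on $V$ is a normalization.\footnote{All lotteries in the statement lie between $Y^\pm=\pm(M+2)\bar\rho(Z)$. For an unbounded $V$, such as a certainty equivalent, truncate and rescale. The error bound is then multiplied by $V(Y^+)-V(Y^-)$.}

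\paragraph{Calibration.}
Let $d=1$. Wealth consists of an arbitrary random amount $B$ and an independent loss $L_\tau$, with $\PP[L_\tau>y]=\ee^{-y^2/2\tau}$ for $y\ge0$ and $L_0=0$. The preference $\succeq$ is complete and transitive, respects dominance, and strictly favors more sure money. We assume that for each $\tau\in[0,\bar\tau]$ there is a compensation $c(\tau)$ such that
\[
B_\tau:=B-L_\tau+c(\tau)\sim B .
\]
The decision maker \emph{rejects} an independent gamble $X$ \emph{at level $\tau$} if $B_\tau\succeq B_\tau+X$.

For a gamble with positive mean, let $\omega(X)$ be the least number such that $\EE[\ee^{-a(X-\EE X)}]\le\ee^{a^2\omega(X)/2}$ for all $a\ge0$, and let
\[
r(X)=\frac{\omega(X)}{2\,\E{X}}.
\]
For a fifty-fifty gamble, $\omega(X)$ is the variance. The index $r(X)$ is an upper bound on the riskiness of \cite{as}, and is very close to it for the gambles in Table~\ref{tab:main}.

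\begin{theorem}\label{thm:calibration}
Fix $r>0$. Consider the levels $\tau\in[0,\bar\tau]$ at which the decision maker rejects some gamble $X$ with $\E{X}>0$, $r(X)\le r$ and $\omega(X)\le\bar\tau-\tau$. This set has Lebesgue outer measure at most $2r\,c(\bar\tau)$. The constant $2$ cannot be lowered.
\end{theorem}

If a given $X$ is rejected at half of the levels in $[0,\bar\tau]$, it follows that
\[
c(\bar\tau)\ge\frac{\bar\tau/2-\omega(X)}{2r(X)}.
\]
The bound is quadratic in the scale $\sqrt{\bar\tau}$ of the loss, whereas the mean loss $\sqrt{\pi\bar\tau/2}$ is linear in it. For the \$11/\$10 gamble, $\omega(X)=r(X)=110.25$. The entries of Table~\ref{tab:main} come from this inequality.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We view $V$ as a function of the map $h$ in the lottery $h(Z)$. This function is monotone, and hence differentiable almost everywhere. We then show that each change in the theorem can be reproduced, in distribution, by moving every realization of $W$ in a nearly deterministic way.

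\paragraph{Differentiating the Preference.}
We use the theorem of \cite{cc}: a function $\RR^n\to\RR$ that is increasing in each coordinate is Fr\'echet differentiable Lebesgue almost everywhere.

\begin{lemma}\label{lem:derivative}
At almost every background risk $W$ there is a vector $\nu$ of finite nonnegative measures on $\RR^d$ with the following property. Let $t_n>0$ tend to zero, let each $W_n$ be distributed as $W$, let the random vectors $D_n$ be bounded by a common constant, and let $h\colon\RR^d\to\RR^d$ be bounded and continuous. Suppose that for every compact $C$, the essential supremum of $|D_n-h(W_n)|$ on the event $\{W_n\in C\}$ tends to zero. Then
\[
\frac{V(W_n+t_nD_n)-V(W)}{t_n}\longrightarrow\int h\cdot\dd\nu .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the separable Banach space spanned by $\overline{\mathcal S}$ and the identity map. The map $\theta\mapsto T_\theta\in\mathcal H$ is continuous. Since $\rho(z)\to\infty$, every bounded continuous function is a $\|\cdot\|$-limit of compactly supported truncations, and so lies in $\overline{\mathcal S}$. For $h\in\mathcal H$, define
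\[
\Psi(h)=V(h(Z)),\qquad \Psi^+(h)=\inf_{\eta>0}\Psi(h+\eta\bar\rho).
\]
Both are increasing in the pointwise order. The function $\Psi^+$ is upper semicontinuous, hence Borel, and
\begin{equation}\label{eq:envelope}
\Psi^+(h-\eta\bar\rho)\le\Psi(h)\le\Psi^+(h)\qquad\text{for all }\eta>0 .
\end{equation}

Take $n$ so large that $\bar\rho$ is in the span of $\phi_1,\dots,\phi_n$, and fix $(\theta_i)_{i>n}$. Regard $\Psi^+(T_\theta)$ as a function of $(\theta_1,\dots,\theta_n)\in\RR^n$. It is increasing along every direction in the cone $\{a:\sum_{i\le n}a_i\phi_i\ge0\}$. The coefficient vector of $\bar\rho$ is interior to this cone, so the cone contains a basis of $\RR^n$. In that basis the function is increasing in each coordinate, and therefore it is differentiable almost everywhere.

Let $\mathcal S_0$ be the countable set of rational combinations of $\bar\rho$ and the $\phi_i$. Consider the set of $\theta$ for which
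\[
\Lambda(\phi)=\lim_{t\to0,\ t\in\mathbb Q}\frac{\Psi^+(T_\theta+t\phi)-\Psi^+(T_\theta)}{t}
\]
exists, is finite, and is additive in $\phi\in\mathcal S_0$. This set is Borel. By the previous paragraph and Fubini's theorem, applied for each $n$, it has probability one. Fix $\theta$ in this set and write $T=T_\theta$ and $W=W_\theta$. The existence of $\Lambda(\bar\rho)$ and \eqref{eq:envelope} give $\Psi^+(T)=\Psi(T)=V(W)$.

The functional $\Lambda$ is nonnegative on nonnegative functions, so $|\Lambda(\phi)|\le\|\phi\|\Lambda(\bar\rho)$. It thus extends to a positive continuous linear functional on $\overline{\mathcal S}$. By the Riesz representation theorem, there are nonnegative measures $\nu=(\nu_1,\dots,\nu_d)$ with $\Lambda(h\circ T)=\int h\cdot\dd\nu$ for continuous $h$ with compact support. Each has mass at most $\Lambda(\bar\rho)$. By truncation, the identity holds for all bounded continuous $h$.

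Now take $t_n,W_n,D_n,h$ as in the statement. We may assume that $t_n$ is rational, by multiplying $t_n$ and dividing $D_n$ by factors that tend to one. The vector $Z_n=T^{-1}(W_n)$ is distributed as $Z$. Fix a rational $\eta>0$ and a $\phi\in\mathcal S_0$ with $\|\phi-h\circ T\|\le\eta$. For large $n$,
\[
|D_n-h(W_n)|\le\eta\rho(Z_n)\quad\text{almost surely.}
\]
Indeed, this holds when $Z_n$ is outside a large ball because the left-hand side is bounded, and inside the ball by hypothesis. Hence $W_n+t_nD_n$ lies between the two vectors $(T+t_n(\phi\pm2\eta\bar\rho))(Z_n)$. By monotonicity and \eqref{eq:envelope},
\[
\Psi^+\big(T+t_n(\phi-3\eta\bar\rho)\big)\le V(W_n+t_nD_n)\le\Psi^+\big(T+t_n(\phi+3\eta\bar\rho)\big).
\]
Every limit point of the difference quotient is therefore within $4\eta\Lambda(\bar\rho)$ of $\int h\cdot\dd\nu$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

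For the rest of this section, fix $W$ and $\nu$ as in the lemma, and let $g$ be the density of $W$.

\paragraph{From Distributions to Displacements.}
Let $(\mu_s)_{s\in[0,t]}$ be a weakly continuous path of probability measures. We say that it has \emph{velocity} $b_s(y)$ if $b$ is a bounded Borel vector field and
\[
\frac{\dd}{\dd s}\int\psi\,\dd\mu_s=\int\nabla\psi\cdot b_s\,\dd\mu_s
\]
for every smooth $\psi$ with compact support. The superposition principle \citep[Theorem~8.2.1]{ags} states that there is then a process $(Y_s)$ such that
\begin{equation}\label{eq:super}
Y_s\text{ has distribution }\mu_s,\qquad Y_s=Y_0+\int_0^s b_a(Y_a)\,\dd a .
\end{equation}

Suppose that $\mu_0$ is the distribution of $W$, and that $b_s$ converges locally uniformly to a continuous $h$ as $s\to0$. Since $|Y_s-Y_0|\le s\sup|b|$, the vectors $(Y_t-Y_0)/t$ satisfy the hypothesis of Lemma~\ref{lem:derivative} along any sequence $t\to0$. Therefore
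\begin{equation}\label{eq:flow}
V(Y_t)-V(W)=t\int h\cdot\dd\nu+o(t).
\end{equation}

\paragraph{The Local Utility.}
Let $\gamma=\nu/g$, a vector of locally finite nonnegative measures. If $\xi$ is a smooth vector field with compact support and zero divergence, then the constant path $\mu_s=\mu_0$ has velocity $\xi/g$. Along this path $V$ does not change, so \eqref{eq:flow} gives $\int\xi\cdot\dd\gamma=0$.

Apply this to the field whose $j$th coordinate is $\partial_k\psi$, whose $k$th coordinate is $-\partial_j\psi$, and whose other coordinates vanish. We obtain $\partial_k\gamma_j=\partial_j\gamma_k$ in the sense of distributions. Hence $\gamma=\dd u$ for an increasing function $u$.\footnote{The mollifications of $\gamma$ are smooth, nonnegative and curl-free, so they are gradients of smooth increasing functions $u_n$. Normalize each $u_n$ to have mean zero on the unit ball. By the Poincar\'e inequality they are locally bounded in variation norm, so a subsequence converges in $L^1_{\mathrm{loc}}$ and almost everywhere. Its pointwise upper limit is increasing and finite, and has gradient $\gamma$.} Thus $\nu=g\,\dd u$, and $\lambda$ is finite.

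\paragraph{Part (i).}
There is a continuous vector field $J$ with compact support whose distributional divergence is $-\sigma$.\footnote{For $d=1$, take $J(y)=-\int_{-\infty}^y\sigma$. For $d>1$, write $y=(y_1,y')$, let $\tilde\sigma(y')=\int\sigma\,\dd y_1$, and fix a smooth bump $\beta$ with integral one. Set $J_1(y)=-\int_{-\infty}^{y_1}(\sigma(s,y')-\beta(s)\tilde\sigma(y'))\,\dd s$ and $(J_2,\dots,J_d)=\beta(y_1)\tilde J(y')$, where by induction $\tilde J$ has divergence $-\tilde\sigma$.} For small $s$, the path with densities $g+s\sigma$ has velocity $J/(g+s\sigma)$, which converges uniformly to $J/g$. By \eqref{eq:flow}, the derivative of $V$ along this path is $\int J\cdot\dd u$. Integration by parts, justified by mollifying $J$, shows that this equals $\int u\sigma$.

\paragraph{Part (ii).}
Suppose first that $X$ takes finitely many values $x_j$, with continuous conditional probabilities $p_j(w)$. The distribution of $W+sX$ has density and velocity
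\[
g_s(y)=\sum_j(gp_j)(y-sx_j),\qquad b_s(y)=\frac{1}{g_s(y)}\sum_jx_j\,(gp_j)(y-sx_j),
\]
where $b_s=0$ if $g_s=0$. The velocity is bounded by $\max_j|x_j|$. Since $g$ is continuous and positive, $b_s$ converges locally uniformly to $\sum_jx_jp_j=m$. The claim follows from \eqref{eq:flow}.

For general $X$, take a finite continuous partition of unity $(\chi_j)$ on a ball containing its values, with each $\chi_j$ supported within distance $\eta$ of a point $x_j$. Given $(W,X)$, let $X'=x_j$ with probability $\chi_j(X)$. By weak continuity, the probabilities $\E{\chi_j(X)\mid W=w}$ are continuous in $w$. The gambles $X'\pm\eta\one$ are thus covered by the first case. They bound $X$ from above and below, and each coordinate of their conditional means is within $2\eta$ of that of $m$. Monotonicity and $\eta\to0$ complete the proof.

\paragraph{Part (iii).}
Let $X\ne0$ be independent of $W$, with $|X|\le M$ and $\delta=\delta(X)$. Define
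\[
k(y,x)=x\int_0^1\frac{g(y-ax)}{g(y)}\,\dd a,\qquad H_X(y)=\E{k(y,X)}.
\]
For smooth $\psi$ with compact support,
\[
\E{\psi(W+X)-\psi(W)}=\E{\int_0^1X\cdot\nabla\psi(W+aX)\,\dd a}=\int\nabla\psi\cdot H_X\,g\,\dd y .
\]
Consider the path of mixtures $g_s=(1-s)g+s\,\E{g(\cdot-X)}$, for $s\in[0,1]$, which leads from $W$ to $W+X$. By the last display, it has velocity $b_s=H_X\,g/g_s$.

We need two estimates. First, \eqref{eq:kappa} and $\EE|X|\le\sqrt\delta$ give
\begin{equation}\label{eq:ratio}
g_s/g\ge\ee^{-\kappa M},\qquad |g_s/g-1|\le\kappa\,\ee^{\kappa M}\sqrt\delta .
\end{equation}
Second, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac{H_X(y)}{\delta}=\frac{\E{X}}{\delta}-\frac1\delta\,\E{X\int_0^1(1-a)\,\frac{X\cdot\nabla g(y-aX)}{g(y)}\,\dd a}.
\end{equation}
The function $(y,x)\mapsto\nabla g(y-x)/g(y)$ is continuous, and is bounded by $\kappa\ee^{\kappa M}$ for $|x|\le M$. Since $|\E{X}|\le\delta$ and $\E{|X|^2}\le\delta$, the functions $H_X/\delta(X)$ are uniformly bounded and are equicontinuous on compact sets.

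Now let $X_n$ be such gambles, with sizes $\delta_n\to0$. By the Arzel\`a--Ascoli theorem, along a subsequence $H_{X_n}/\delta_n$ converges locally uniformly to a bounded continuous $h$. Apply \eqref{eq:super} to the $n$th path, and set $W_n=Y_0$ and $D_n=(Y_1-Y_0)/\delta_n$. Then $W_n+\delta_nD_n$ is distributed as $W+X_n$. By \eqref{eq:ratio}, the fields $b_s/\delta_n$ are uniformly bounded and converge to $h$ locally uniformly, and uniformly in $s$. Also $|Y_s-Y_0|=O(\delta_n)$. So Lemma~\ref{lem:derivative} applies, and together with dominated convergence it gives
\[
\frac{1}{\delta_n}\Big(V(W+X_n)-V(W)-\int H_{X_n}\cdot\dd\nu\Big)\longrightarrow0 .
\]
Every sequence has a subsequence along which this holds, so the convergence is uniform.

It remains to identify $\int H_X\cdot\dd\nu=\EE\big[\int k(y,X)\cdot\dd\nu(y)\big]$. As a measure, $u(\cdot+x)-u$ is the average over $a\in[0,1]$ of the translates of $x\cdot\dd u$ by $-ax$. Integrating against $g$ yields
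\[
v(x)=\int_0^1\!\!\int g(y-ax)\,x\cdot\dd u(y)\,\dd a=\int k(y,x)\cdot\dd\nu(y).
\]
The integrals converge absolutely, since $g(y-ax)\le\ee^{\kappa|x|}g(y)$ and $\nu$ is finite. Thus $\int H_X\cdot\dd\nu=\E{v(X)}$. The same computation between two nearby points shows that
\[
\nabla v(x)=\int\frac{g(y-x)}{g(y)}\,\dd\nu(y).
\]
This equals $\lambda$ at $x=0$, and it is continuously differentiable by \eqref{eq:kappa} and dominated convergence. \qed

\section{Discussion}

\paragraph{The Exceptional Set.}
``Almost every'' cannot be replaced by ``every.'' Let $Z$ be standard Normal, and let $q_Y$ denote the quantile function of $Y$. Let $\ell(Y)$ be $\liminf_{p\to0}(q_Y(p)-q_Z(p))$, truncated to $[-1,1]$. Then $V(Y)=\E{Y}+\ell(Y)$ is monotone. For independent $X$, the Normal tail gives $q_{Z+tX}(p)-q_Z(p)\to t\min[X]$ as $p\to0$. Hence, for small $t$,
\[
V(Z+tX)-V(Z)=t\big(\E{X}+\min[X]\big).
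\]
At $Z$, this decision maker rejects every small multiple of the \$11/\$10 gamble. Theorem~\ref{thm:main} says that such behavior has to be tailored to the background risk.

\paragraph{Bounded Wealth and Limited Liability.}
Limited liability is a special case of our model, since $Y\mapsto V(\max\{Y,0\})$ is monotone whenever $V$ is. Truncating from above as well covers preferences over lotteries on a bounded interval.

Matters are different if wealth has a lowest value that the gamble can push down further. The preference $0.9\,\E{Y}+0.1\min[Y]$ rejects all multiples of the \$11/\$10 gamble at every bounded background risk. So the assumption of full support cannot simply be dropped.

\paragraph{Tails and Rare Events.}
Parts (i) and (ii) need no assumption on tails, but part (iii) does. Let $Z$ be Normal, and consider
\[
V(Y)=-\int_0^\infty\frac1a\log\E{\ee^{-aY}}\,\ee^{-a}\,\dd a,
\]
one of the monotone additive statistics of \cite{mas}. It is finite on our domain, and $V(W+X)-V(W)=V(X)$ for independent $X$. If $X$ loses one dollar with probability $p$, then Fatou's lemma gives $V(X)/p\to-\infty$ as $p\to0$. Under thin tails, then, the overweighting of rare losses can survive at every background risk, although small-stakes risk aversion cannot.

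\paragraph{Scope.}
The results do not restrict choices in which both stakes and probabilities are large, such as the million-dollar questions of \cite{allais}. The threshold in Theorem~\ref{thm:average} is uniform across preferences, but we do not compute it. Finally, unlike a pure dominance argument, ours uses a single transitive ranking of final outcomes. It therefore does not cover models whose reference point moves with the status quo, or models in which the timing of resolution matters.

\appendix
\section{Proofs Omitted from the Main Text}

\begin{proof}[Proof of Corollary~\ref{cor:anomalies}]
Part (a) follows from Theorem~\ref{thm:main}(ii).

For (b), fix $\eta>0$ and let $c_\pm=(\frac12A\,\mathrm{Var}[X]\pm\eta)t^2$. Then $\delta(tX+c_\pm)=O(t^2)$, and a second-order expansion gives $\E{v(tX+c_\pm)}=\pm\lambda\eta t^2+o(t^2)$. By Theorem~\ref{thm:main}(iii), for small $t$,
\[
V(W+tX+c_-)<V(W)<V(W+tX+c_+).
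\]
By monotonicity, an exact compensation lies between $c_-$ and $c_+$.

For (c), let $c_\pm=p(\E{v(X)}/\lambda\pm\eta)$. Then $\delta(X_p-c_\pm)=O(p)$ and $\E{v(X_p-c_\pm)}=\mp\lambda\eta p+o(p)$, and the same argument applies. The last claim follows from $\E{v(X_p)}=p\,\E{v(X)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordinal}]
Since more of $\one$ is strictly preferred, $c(Y)$ is unique, and $V(Y+a\one)=V(Y)+a$. If $Y$ dominates $Y'$, then $Y+c(Y')\one\succeq B$, so $c(Y)\le c(Y')$. Thus $V$ is monotone. Theorem~\ref{thm:main}(ii) with $X=\one$ gives $\lambda\cdot\one=1$. Finally, $W+c(W)\one+X-a\one\sim B$ holds exactly when $a=c(W)-c(W+X)=V(W+X)-V(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
We use the notation of \S\ref{sec:proof}, adding a subscript $\theta$ to $k$ and $H$. The proof of Lemma~\ref{lem:derivative} shows that $V(W_\theta)$ almost surely equals the Borel function $\Psi^+(T_\theta)$. Applied to the monotone preference $Y\mapsto V(Y+X)$, it shows that $V(W_\theta+X)$ is also almost surely equal to a Borel function of $\theta$. So $\overline V$ is well defined. Fix $M$ and $\eta$, and consider gambles $X\neq0$ with $|X|\le M$.

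\emph{Step 1: uniform estimates.} Let $h_{\theta,X}=(H_{\theta,X}\circ T_\theta)/\delta(X)$. The cube $\Theta=[-1,1]^{\mathbb N}$ is compact, and $T_\theta$, $g_\theta$ and $\nabla g_\theta$ are jointly continuous in $\theta$ and their argument. By \eqref{eq:kappa} and \eqref{eq:taylor}, the functions $(\theta,z)\mapsto h_{\theta,X}(z)$ are uniformly bounded, and equicontinuous on compact sets, as $X$ varies. Since $\rho\to\infty$, two things follow. All the $h_{\theta,X}$ lie in a totally bounded subset of $\overline{\mathcal S}$, and the maps $\theta\mapsto h_{\theta,X}$ are uniformly equicontinuous under $\|\cdot\|$.

The bounds \eqref{eq:ratio} are also uniform in $\theta$. So the coupling in the proof of part (iii) shows that if $\delta=\delta(X)$ is below a threshold independent of $\theta$ and $V$, then
\begin{equation}\label{eq:sandwich}
\Psi\big(T_\theta+\delta(h_{\theta,X}-\eta\bar\rho)\big)\le V(W_\theta+X)\le\Psi\big(T_\theta+\delta(h_{\theta,X}+\eta\bar\rho)\big).
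\end{equation}

Choose a finite set $F\subset\mathcal S$ such that every $h_{\theta,X}$ is within $\eta$ of $F$. Choose also a finite smooth partition of unity $(w_j)$ on $\Theta$, depending on finitely many coordinates, and points $\theta^j\in\Theta$, such that $\|h_{\theta,X}-h_{\theta^j,X}\|\le\eta$ for all $X$ whenever $w_j(\theta)>0$. None of these choices involves $V$.

\emph{Step 2: averaging.} Let $\phi=\sum_{i\le n}a_i\phi_i$, where $n$ is large enough that the $w_j$ depend only on the first $n$ coordinates. Let $\pi_n$ be the joint density of these coordinates. A change of variables moves the shift by $ta$ from $\Psi^+$ onto $w_j\pi_n$, which is continuously differentiable with compact support. Hence the limit
\begin{equation}\label{eq:average}
\Lambda_j(\phi)=\lim_{t\downarrow0}\frac1t\,\EE_\theta\Big[w_j(\theta)\big(\Psi^+(T_\theta+t\phi)-\Psi^+(T_\theta)\big)\Big]
\end{equation}
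exists and is linear in $\phi$. Because $0\le\Psi^+\le1$, it is approached at a rate that does not depend on $V$.

Each $\Lambda_j$ is positive, and so extends continuously to $\overline{\mathcal S}$ with norm $\Lambda_j(\bar\rho)$. Moreover, $\sum_j\Lambda_j(\bar\rho)\le K$, where $K$ is the $L^1$ norm of the derivative of $\pi_n$ in the direction of the coefficients of $\bar\rho$. This constant depends on neither $V$ nor $\eta$.

Given $X$, pick $\phi^j\in F$ within $\eta$ of $h_{\theta^j,X}$. By \eqref{eq:envelope} and \eqref{eq:sandwich}, if $w_j(\theta)>0$ then $V(W_\theta+X)$ lies between the two numbers $\Psi^+(T_\theta+\delta(\phi^j\pm4\eta\bar\rho))$. Multiply by $w_j(\theta)$, sum, take expectations, and apply \eqref{eq:average} to the finitely many directions involved. For $\delta$ below a threshold independent of $V$, we obtain
\[
\Big|\overline V(X)-\delta\sum_j\Lambda_j(h_{\theta^j,X})\Big|\le(5K+1)\eta\,\delta .
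\]
The map $x\mapsto k_{\theta^j}(T_{\theta^j}(\cdot),x)$ is continuous into $\overline{\mathcal S}$. So the term subtracted from $\overline V(X)$ equals $\E{v_\eta(X)}$, where $v_\eta(x)=\sum_j\Lambda_j\big(k_{\theta^j}(T_{\theta^j}(\cdot),x)\big)$ is continuous and $v_\eta(0)=0$.

\emph{Step 3: the limit.} Write $\eta'=(5K+1)\eta$. Applying Step 2 to $X_p$ shows that $|\overline V(X_p)/p-\E{v_\eta(X)}|\le\eta'\delta(X)$ for small $p$. Since $\eta$ is arbitrary, $U(X)=\lim_{p\to0}\overline V(X_p)/p$ exists, and
\[
|U(X)-\E{v_\eta(X)}|\le\eta'\delta(X).
\]
Let $v(x)=U(x)$ for sure amounts $x$. This function does not depend on $M$ or $\eta$, and it is increasing because $V$ is monotone. The last display shows that $v_\eta\to v$ uniformly on $\{|x|\le M\}$ as $\eta\to0$, and hence that $U(X)=\E{v(X)}$. Combining this with Step 2 gives $|\overline V(X)-\E{v(X)}|\le2\eta'\delta(X)$ below the threshold. Rescaling $\eta$ completes the proof.
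\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calibration}]
The distribution function of $-L_\tau$ can be written as
\[
G_\tau(y)=\inf_{a\ge0}\ee^{ay+\tau a^2/2}.
\]
Let $X$ have mean $\epsilon>0$, and let $\omega=\omega(X)$. Then
\[
\PP[X-L_\tau\le y]=\E{G_\tau(y-X)}\le\inf_{a\ge0}\ee^{ay+\tau a^2/2}\,\E{\ee^{-aX}}\le G_{\tau+\omega}(y-\epsilon).
\]
So $X-L_\tau$ dominates $\epsilon-L_{\tau+\omega}$, and this persists after adding the independent $B$. If $X$ is rejected at level $\tau$ and $\tau+\omega\le\bar\tau$, it follows that
\[
B-L_{\tau+\omega}+c(\tau+\omega)\sim B_\tau\succeq B_\tau+X\succeq B-L_{\tau+\omega}+c(\tau)+\epsilon .
\]
Thus $c(\tau+\omega)-c(\tau)\ge\epsilon$. In particular $\omega>0$, and if $r(X)\le r$ then
\begin{equation}\label{eq:slope}
c(\tau+\omega)-c(\tau)\ge\frac{\omega}{2r}.
\end{equation}

We now use F.~Riesz's rising sun argument. By dominance, $c$ is increasing, and $c(0)=0$. Fix $0<\beta<1/(2r)$ and let
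\[
\hat c(\tau)=\sup_{s\in[\tau,\bar\tau]}\big(c(s)-\beta(s-\tau)\big).
\]
The function $\hat c$ is increasing, with $\hat c(0)\ge0$ and $\hat c(\bar\tau)=c(\bar\tau)$. If $\tau$ is in the set described in the theorem, then \eqref{eq:slope} gives $\hat c(\tau)>c(\tau)$. If $c$ is also continuous at $\tau$, then values of $s$ near $\tau$ do not affect the supremum, so $\hat c$ has right derivative $\beta$ at $\tau$. The function $c$ has at most countably many discontinuities, and $\int\hat c\,'\le c(\bar\tau)$. So the set has outer measure at most $c(\bar\tau)/\beta$. Letting $\beta\to1/(2r)$ proves the bound.

To see that the constant is sharp, let $B=0$ and consider CARA expected utility with risk tolerance $r'<r$. The fifty-fifty gamble paying $x^2/(2r)\pm x$ has $r(X)=r$ and $\omega(X)=x^2$. For all small $x>0$ it is rejected at every level, since $\cosh(x/r')\ge\ee^{x^2/(2rr')}$. The set in the theorem therefore has measure $\bar\tau$. On the other hand, as $\bar\tau\to\infty$,
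\[
c(\bar\tau)=r'\log\E{\ee^{L_{\bar\tau}/r'}}=\frac{\bar\tau}{2r'}+O(\log\bar\tau).
\]
So $2r\,c(\bar\tau)/\bar\tau$ tends to $r/r'$, which can be arbitrarily close to one.
\end{proof}

\end{document}
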